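\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\E}{\mathbb{E}}

\title{Selection schemes at and below the forward density bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A selection scheme picks one position in every window of $w$ letters, and its density is the fraction of positions that it picks in a random sequence.
Forward schemes, whose choice never moves backward, have density at least $2/(w+1)$.
The best proved upper bound, with or without the forward restriction, has been $2/w+O(\ln(w)/w^2)$.
We give an explicit forward scheme whose density exceeds $2/(w+1)$ by an amount exponentially small in $w$.
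For alphabets of at least nine letters and $w+1$ divisible by three, this excess is optimal up to a constant factor.
We then show that the constant $2$ is not a barrier for local schemes: on every alphabet and for all large $w$, some local scheme has density at most $(2-10^{-7})/w$.
Hence local schemes outperform all forward schemes by a constant factor.
\end{abstract}

\section{Introduction}

We ask how sparsely a string can be sampled by a rule that sees only $w$ consecutive letters and must choose one of them.
Such a rule is a \emph{local selection scheme}.
It is \emph{forward} if the chosen position never decreases as the window slides to the right.
Two strings that share a substring of length $w$ receive a common sample in it, so the samples can serve as anchors in a text index or as seeds in a sequence comparison.
The space needed to store them is proportional to the \emph{density}, the expected fraction of positions chosen.

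The best known rules of this kind are minimizers~\cite{winnowing,roberts}, which choose the smallest $k$-mer of the window in some fixed order.
Schleimer \emph{et al.}~\cite{winnowing} showed that on independent random hash values minimizers have density $2/(w+1)$, while every local scheme has density at least $1.5/(w+1)$.
On a fixed alphabet the hash values repeat, and constructions are harder.
Mar\c{c}ais \emph{et al.}~\cite{asymptotic} obtained a forward scheme of density $O(1/\sqrt w)$.
Zheng, Kingsford and Mar\c{c}ais~\cite{zkm} lowered this to $O(\ln(w)/w)$ and related selection schemes to universal hitting sets~\cite{docks}.

Later work removed the logarithm.
Random minimizers on $k$-mers of logarithmic length~\cite{miniception}, which are forward, and reduced bidirectional anchors~\cite{bdanchors}, which are not, both reach $2/w+O(\ln(w)/w^2)$.
This is the best proved upper bound that we know of.
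In the other direction, Kille \emph{et al.}~\cite{kille} proved that forward schemes have density at least $2/(w+1)$, plus an exponentially small term that comes from periodic words.
They conjectured, on the evidence of small cases, that their bound is attained.
The anti-lexicographic SUS-anchor of Groot Koerkamp~\cite{sus} comes close to it in experiments, within $1\%$ on four letters and $10\%$ on two.

Our first contribution is a forward scheme that provably meets $2/(w+1)$ up to an exponentially small error, on every alphabet.
Like the SUS-anchor, it compares substrings lexicographically and prefers a word to its prefixes.
The idea of favoring words that do not overlap is also known~\cite{frith,sus}.
What is new is a family of unbordered words of unbounded length for which overlaps can be ruled out at every scale.

The lower bound of~\cite{kille} leaves room for schemes that are not forward.
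Integer programming has shown that such schemes can be slightly better for a few very small parameters~\cite{asymptotic,kille}.
To our knowledge, it has been open since~\cite{winnowing} whether they can improve the leading constant $2$.
Our second contribution is a proof that they can.
The gain is numerically tiny, but it is a fixed fraction of the density for all large $w$.

Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves them.
Section~\ref{sec:discussion} describes what remains open.

\section{Results}\label{sec:results}

\subsection{Notation}

\paragraph{Words.}
The alphabet is $\Sigma=\{0,\dots,\sigma-1\}$ with $\sigma\ge2$, and a $k$-mer is a word of length $k$.
Intervals of positions $[i,j]$ consist of integers.
A \emph{border} of a word is a nonempty proper prefix that is also a suffix.
A nonempty word with no border is \emph{unbordered}.

\paragraph{Selection schemes.}
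A \emph{local scheme} is a function $f:\Sigma^w\to[0,w-1]$.
On a sequence $(x_i)$, the window starting at $s$ \emph{selects} the position $s+f(x_s\cdots x_{s+w-1})$.
The scheme is \emph{forward} if this position is a non-decreasing function of $s$ on every sequence.

\paragraph{Density.}
The density $d_f$ is the probability that position $0$ is selected by at least one window, when the letters $x_i$, $i\in\mathbb Z$, are independent and uniform.
By stationarity, it is the limiting expected fraction of selected positions in a long random string.

\paragraph{Universal hitting sets.}
As in~\cite{zkm}, an $(\alpha,l)$-UHS on $k$-mers is a set of $\alpha\sigma^k$ $k$-mers that contains at least one of any $l$ consecutive $k$-mers of any string.

\subsection{Main Results}

\paragraph{Forward schemes within an exponentially small error.}
The first theorem determines the smallest forward density up to an error that decays exponentially.

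\begin{theorem}\label{thm:forward}
Let $w\ge3$ and $n=w+1$.
There is an explicit forward scheme with density at most $2/n+\varepsilon_\sigma(w)$, where, with absolute implied constants,
\[
\varepsilon_\sigma(w)=
\begin{cases}
O(n^3\,0.88^n) & \sigma=2,\\
O(n^3(2/\sigma)^n) & 3\le\sigma\le8,\\
O(\sigma^{-2n/3}/n) & \sigma\ge9.
\end{cases}
\]
\end{theorem}

When $3$ divides $n$, every forward scheme has density at least $2/n+\sigma^{-2n/3}/n$ (\cite{kille}; see Lemma~\ref{lem:cycle}).
For $\sigma\ge9$ and $3\mid n$, the optimal forward density is therefore
\[
\frac2n+\Theta\Bigl(\frac{\sigma^{-2n/3}}{n}\Bigr).
\]

\paragraph{Universal hitting sets with linear path length.}
The same construction gives hitting sets of almost exactly the minimum size.

\begin{corollary}\label{cor:uhs}
For $w\ge3$, the least $\alpha$ for which there is an $(\alpha,w)$-UHS on $(w+1)$-mers lies between $2/(w+1)$ and $2/(w+1)+\varepsilon_\sigma(w)$.
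\end{corollary}

With $w-1$ in place of $w$, this gives a UHS on $w$-mers of relative size at most $2/w+\varepsilon_\sigma(w-1)$, to be compared with $O(\ln(w)/w)$ in~\cite{zkm}.

\paragraph{Local schemes below the forward bound.}
Theorem~\ref{thm:forward} leaves almost nothing to gain among forward schemes.
Dropping the restriction improves the leading term.

\begin{theorem}\label{thm:local}
There is a constant $w_0$ such that, for all $\sigma\ge2$ and $w\ge w_0$, some local scheme has density at most $(2-10^{-7})/w$.
\end{theorem}

The separation extends to schemes that choose one of $w$ consecutive $k$-mers.
Our scheme applies there by ignoring the last $k-1$ letters, whereas forward schemes have density at least $2/(w+k)$~\cite{kille}.
So local schemes win by a constant factor whenever $k=o(w)$.

\section{Methods and Proofs}\label{sec:proofs}

\subsection{Densities from cyclic words}

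Both constructions are analyzed with the cycle argument of Kille \emph{et al.}~\cite{kille}, which we recall.
Let $n=w+1$ and read $x=x_0\cdots x_{n-1}$ cyclically, with positions taken modulo $n$.
The window \emph{omitting} $t$ is $x_{t+1}\cdots x_{t+w}$.
Write $\varphi(t)$ for the position modulo $n$ that it selects, and let $\ch(x)$ be the number of $t$ with $\varphi(t-1)\ne\varphi(t)$.

\begin{lemma}[\cite{kille}]\label{lem:cycle}
For independent and identically distributed letters, $d_f\le\E[\ch(x)]/n$, with equality if $f$ is forward.
Moreover $\ch(x)\ge2$ for all $x$, and $\ch(x)\ge3$ if $x$ consists of three copies of one word.
\end{lemma}

\begin{proof}
Charge each selected position to the first window that selects it.
That window disagrees with its predecessor.
So $d_f$ is at most the probability that two consecutive windows disagree, with equality for forward schemes.
The windows omitting $t-1$ and $t$ together span the $n$ distinct positions $t,\dots,t+w$.
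They are thus distributed as two consecutive windows of an infinite sequence, and the probability of disagreement is $\E[\ch(x)]/n$.

Since $\varphi(t)\ne t$ for all $t$, the function $\varphi$ is not constant, and so it changes at least twice around the cycle.
If $x$ has period $n/3$, the set of changes is invariant under a shift by $n/3$, and its size is a multiple of $3$.
\end{proof}

\subsection{A forward scheme from unbordered words}

\subsubsection{Construction}

We use two elementary facts.
Distinct occurrences of an unbordered word never overlap.
The shortest nonempty word that is a prefix of $U$ and a suffix of $V$, if there is one, is unbordered.

\begin{definition}[Keys]
The \emph{roots} are the single letters if $\sigma\ge3$, and the one word $001$ if $\sigma=2$.
Keys are defined by induction on length.
Every root is a key.
A longer word $P$ is a key if it is unbordered, its longest unbordered proper prefix $B$ is a key, and $B$ occurs only once in $P$.
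We call $B$ the \emph{parent} of $P$.
\end{definition}

For example, when $\sigma=3$ the words $0$, $01$, $011$ and $01102$ are keys, while $001$ and $01011$ are not.
Every key begins with a root.
Every unbordered prefix of a key that is at least as long as a root is again a key.
Distinct occurrences of roots never overlap.

We say that $P$ is \emph{better} than $Q$, and write $P\prec Q$, if $Q$ is a proper prefix of $P$, or if $P$ has the smaller letter at the first place where they differ.
This is a total order.

\begin{definition}[Key scheme]
A window selects the start of the leftmost occurrence of the best key that it contains.
A window containing no key selects its first position.
\end{definition}

\begin{lemma}\label{lem:keys}
Let $P$ and $Q$ be keys.
\begin{enumerate}
\item[(a)] If $B$ is a prefix of $P$ and $P\preceq Q\preceq B$, then $B$ is a prefix of $Q$.
\item[(b)] If $P$ has parent $B$, no occurrence of $B$ starts within an occurrence of $P$, except at its first position.
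\item[(c)] If $P\preceq Q$ and an occurrence of $P$ starts within an occurrence of $Q$, not at its first position, then $Q$ contains a key better than $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $Q\preceq B$ means that $Q$ has the smaller letter at its first mismatch with $B$.
This is also its first mismatch with $P$, so $Q\prec P$, a contradiction.

(b) Such an occurrence cannot lie inside $P$, by the definition of a key.
If it extended beyond $P$, the overlap would be a border of $P$.

(c) If the occurrence of $P$ lies inside that of $Q$, then $P\ne Q$ and $P$ is the required key.
Otherwise some nonempty proper suffix of $Q$ is a prefix of $P$.
Let $R$ be the shortest one; it is unbordered.
As $Q$ is unbordered, $R$ is not a prefix of $Q$.
So the first mismatch of $P$ and $Q$ falls within $R$, and $R\prec Q$.
When $\sigma=2$, both $P$ and $Q$ begin with $001$, which forces $|R|>3$.
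Thus $R$ is an unbordered prefix of $P$ at least as long as a root, and it is a key.
\end{proof}

\begin{lemma}\label{lem:isforward}
The key scheme is forward.
\end{lemma}

\begin{proof}
Suppose that a window selects $i$ and the next window selects $j<i$.
Then $i$ is not the first position of the old window.
Hence the best key $Q$ of the old window occurs at $i$, and this occurrence lies in the new window too.
The best key $P$ of the new window occurs at $j$ and satisfies $P\preceq Q$.
This occurrence is not in the old window, which would otherwise have preferred it to the one at $i$.
So it ends at the new letter and strictly contains the occurrence of $Q$.
In particular $P$ is not a root.
Its parent $B$ occurs in the old window, so $P\preceq Q\preceq B$.
By Lemma~\ref{lem:keys}(a), $B$ occurs at $i$, contrary to Lemma~\ref{lem:keys}(b).
\end{proof}

\subsubsection{The scheme on a cyclic word}

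Throughout this subsection, $x$ is a cyclic word of length $n$ with at least two occurrences of roots.
This is automatic when $\sigma\ge3$.
Let $P$ be the best key of length at most $w$ that occurs in $x$, and let $r\ge1$ be its number of occurrences.
An occurrence lies in the window omitting $t$ exactly when it does not cover $t$.

\begin{lemma}\label{lem:changes}
We have $\ch(x)=\max(r,2)$.
\end{lemma}

\begin{proof}
The occurrences of $P$ are disjoint.
If $r\ge2$, the window omitting $t$ selects the first one that starts after $t$, and there are $r$ changes.

Let $r=1$, with $P$ at position $0$.
The window omitting $0$ contains a root.
Let $Q$ be its best key, and let $q\in[1,w]$ be the position it selects.
Then $P\prec Q$.
By Lemma~\ref{lem:keys}(c), no window selects an occurrence of a key that covers $0$ without starting there.
Each window therefore selects either $0$ or an occurrence inside $[1,w]$, and the key of such an occurrence is no better than $Q$.
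For $t\in[0,w]$, let $K_t$ be the longest key that is a prefix of $P$ and has length at most $t$, if one exists.
It is the best key at position $0$ in the window omitting $t$.

Suppose first that $t<q$.
The window omitting $t$ contains the occurrence of $Q$ at $q$.
Within this window, that occurrence comes before position $0$ and before all other occurrences of $Q$ inside $[1,w]$.
So $\varphi(t)=0$ if $K_t$ exists and $K_t\prec Q$, and $\varphi(t)=q$ otherwise.
The first condition fails at $t=0$, and once it holds it remains true as $t$ grows.

Now let $t\ge q$.
We claim that $K_t$ exists and $K_t\prec Q$, so that $\varphi(t)=0$.
If $|P|\le t$, then $K_t=P$ and the claim holds.
Otherwise let $K'$ be the shortest key that is a prefix of $P$ and is longer than $t$.
Its occurrence at $0$ covers $q$, where a root starts, so $K'$ is not a root.
Its parent is $K_t$.
If $Q\preceq K_t$, then $K_t$ occurs at $q$ by Lemma~\ref{lem:keys}(a), and this contradicts Lemma~\ref{lem:keys}(b) for $K'$.

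Thus the sequence $\varphi(0),\dots,\varphi(w)$ is a nonempty run of $q$ followed by a nonempty run of $0$, and $\ch(x)=2$.
\end{proof}

The only excess therefore comes from words with $r\ge3$, and these have a rigid structure.

\begin{lemma}\label{lem:product}
If $r\ge3$, the word between two consecutive occurrences of $P$ is a concatenation, possibly empty, of unbordered prefixes of $P$.
\end{lemma}

\begin{proof}
Let $z$ run from the start of one occurrence to just before the next.
Then $|z|\le w$ and $P$ occurs only once in $z$.
If $z$ had an unbordered prefix longer than $P$, the shortest such prefix would be a key with parent $P$, and it would be better than $P$.
So every prefix $z'$ of $z$ that is longer than $P$ has a border.
Its shortest border is an unbordered prefix of $z$, and hence a prefix of $P$.
As a suffix of $z'$, this border does not overlap the initial occurrence of $P$, since the overlap would be a border of $P$.
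Starting from $z'=z$, we can thus remove unbordered prefixes of $P$ from the right until exactly $P$ remains.
\end{proof}

\subsubsection{Counting the exceptional words}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Let $\mathcal E$ be the set of $x\in\Sigma^n$ with at most one cyclic occurrence of a root.
Let $\mathcal B$ be the set of $x\notin\mathcal E$ with $r\ge3$, and let $\mathcal B_0\subseteq\mathcal B$ consist of those in which $P$ occurs at position $0$.
Counting pairs of a word and an occurrence gives $\sum_{x\in\mathcal B}r=n|\mathcal B_0|$.
Also $\ch(x)\le n$ on $\mathcal E$.
By Lemmas~\ref{lem:cycle}, \ref{lem:isforward} and~\ref{lem:changes}, the key scheme is forward and
\begin{equation}\label{eq:excess}
d_f\le\frac2n+\frac{|\mathcal B_0|+|\mathcal E|}{\sigma^n}.
\end{equation}

The set $\mathcal E$ is empty unless $\sigma=2$.
In that case each of its words has a rotation that avoids $001$ as a linear word.
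Such a rotation is a concatenation of copies of $1$ and $01$, followed by zeros.
Hence $|\mathcal E|\le n(n+1)1.62^n$.

Next, at most $\sigma^m/m$ words of length $m$ can play the role of $P$.
Indeed, such a word is unbordered, so it has $m$ distinct rotations, and it contains no better key.
If two of them were distinct rotations $UV\prec VU$ of each other, Lemma~\ref{lem:keys}(c) applied within $VUV$ would give a better key inside $VU$.

Put $\kappa=2$ for $\sigma\ge3$ and $\kappa=1.76$ for $\sigma=2$.
For a given $P$, at most $\kappa^j$ words of length $j$ are concatenations of unbordered prefixes of $P$.
For $\sigma\ge3$ this holds because $j$ has at most $2^j$ compositions.
For $\sigma=2$ the prefix $00$ has a border, so no part has length $2$.
The bound then follows by induction on $j$ from
\[
\sum_{i\ge1,\ i\ne2}\kappa^{-i}=\frac1{0.76}-\frac1{1.76^2}<1 .
\]

By Lemma~\ref{lem:product}, each word in $\mathcal B_0$ is of the form $Pz_1Pz_2Pz_3$, where the $z_i$ are such concatenations.
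If $|P|=m$, their total length is $N=n-3m$, and it can be divided among them in at most $(N+1)^2$ ways.
Therefore
\[
|\mathcal B_0|\le\sum_{1\le m\le n/3}\frac{\sigma^m}{m}\,(N+1)^2\kappa^N .
\]
For $\sigma\le8$ we have $\sigma\le\kappa^3$, and the sum is at most $n^3\kappa^n$.
For $\sigma\ge9$ we use $1/m\le(N+3)/n$ and $\sigma^m=\sigma^{n/3}\sigma^{-N/3}$ to get
\[
|\mathcal B_0|\le\frac{\sigma^{n/3}}{n}\sum_{N\ge0}(N+3)^3\Bigl(\frac{2}{9^{1/3}}\Bigr)^N=O\Bigl(\frac{\sigma^{n/3}}n\Bigr).
\]
Substituting in~\eqref{eq:excess} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uhs}]
By~\cite[Theorem~1]{zkm}, a forward scheme $f$ yields a $(d_f,w)$-UHS on $(w+1)$-mers.
This gives the upper bound.
Conversely, a UHS must contain the rotations of $x\in\Sigma^{w+1}$ at two or more of the $w+1$ starting positions, or else it misses $w$ consecutive ones.
Averaging over $x$ gives the lower bound.
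\end{proof}

\subsection{A local scheme below the forward bound}

We first work in the model of~\cite{winnowing}, where the positions carry independent \emph{labels} $y_i$, uniform in the real interval $[0,W)$.
Windows have $W$ positions, and $W$ is a large multiple of $30$.
Labels are distinct with probability one.
We return to a finite alphabet in Section~\ref{sec:transfer}.

The idea is to start from a scheme that gives priority to a long pattern, so that a window can see part of an occurrence that has just left it or is about to enter it.
When two positions have nearly equal labels, the window uses this evidence to guess which of them will be needed anyway.
Conflicting guesses make the selection move backward, but they are rare enough that guessing pays on average.

\subsubsection{A reference scheme}

Let $g=2W/3$.
A position is \emph{marked} if its label is less than $5$.
A marked position $p$ is \emph{guarded} if the $g$ positions before it are all unmarked, and we then call $[p-g,p]$ its \emph{guard}.
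A window \emph{sees} $p$ if it contains the whole guard.
Different guards are disjoint, so a window, or a cycle of length $W+1$, has room for at most one.

\begin{definition}[Reference scheme]
The scheme $f_0$ selects the guarded position seen by the window if there is one, and otherwise the position with the smallest label.
\end{definition}

\begin{lemma}\label{lem:reference}
The density of $f_0$ is at most $2/(W+1)$.
\end{lemma}

\begin{proof}
Consider a cycle of $W+1$ distinct labels, with the smallest at $q$.
If there is no guarded position other than possibly $q$, all windows select $q$ except the one omitting $q$.
If some $p\ne q$ is guarded, then $q$ is marked and lies outside the guard of $p$.
The windows omitting a position of that guard select $q$, and the others select $p$.
In both cases there are two changes, and Lemma~\ref{lem:cycle} applies.
\end{proof}

\subsubsection{Choosing between two small labels}

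Let $\mu=1/100$, and call a position \emph{small} if its label is less than $\mu$.
Two small positions $a<b$ form a \emph{close pair} if the integer $h=W/3-(b-a)$ satisfies $W/10\le h\le3W/10$.
Note that
\[
b-W=a-h-g,\qquad a+W=b+g+h,\qquad b-a<g .
\]
With $u=\lfloor(g-h)/2\rfloor$, define two blocks of $u$ positions,
\[
I=[a-h-u,\;a-h-1],\qquad J=[b+h+1,\;b+h+u].
\]
A block is \emph{clear} if it has no marked position.
A window that contains $a$ and $b$ contains $I$ or $J$.
Indeed, if it starts after $a-h-u$, it ends at or after $a-h-u+W=b+g-u\ge b+h+u$.

\begin{definition}[Modified scheme]
A window is \emph{special} if it sees no guarded position and contains exactly two small positions, which form a close pair $a<b$.
On a special window, the scheme $f_1$ acts as follows.
\begin{enumerate}
\item If the window contains $I$, it selects $b$ when $I$ is clear, and $a$ otherwise.
\item If not, the window contains $J$. It selects $a$ when $J$ is clear, and $b$ otherwise.
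\end{enumerate}
On all other windows, $f_1$ agrees with $f_0$.
\end{definition}

Let $A$ be the event that some position of $[a-h,a-1]$ is guarded, and let $B$ be the event that some position of $[b+g+1,b+g+h]$ is guarded.
The event $A$ depends only on labels to the left of $a$, and $B$ only on labels to the right of $b$.

\begin{lemma}\label{lem:geometry}
Let $a<b$ be a close pair.
\begin{enumerate}
\item[(a)] If $A$ holds, then $I$ is clear and $a$ is not guarded. If $B$ holds, then $J$ is clear. The position $b$ is never guarded.
\item[(b)] If $A$ holds, every window containing $a$ but not $b$ sees a guarded position. If $B$ holds, so does every window containing $b$ but not $a$.
\item[(c)] If the window ending at $b-1$ sees a guarded position other than $a$, then $A$ holds. If the window starting at $a+1$ sees a guarded position, then $B$ holds.
\item[(d)] If $I$ is not clear, the window ending at $b$ sees no guarded position. If $J$ is not clear, the window starting at $a$ sees none.
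\end{enumerate}
\end{lemma}

\begin{proof}
Since $a$ and $b$ are marked and $b-a<g$, no position of $[a+1,b+g]$ is guarded.
Since $h+u\le g$, the unmarked part of the guard of any $p\in[a-h,a]$ contains $I$, and that of any $p\in[b+g+1,b+g+h]$ contains $J$.
Under $A$, one of the $g$ positions before $a$ is marked.
This proves (a).

A window containing $a$ but not $b$ includes $[a-h-g,a]$, and a window containing $b$ but not $a$ includes $[b,b+g+h]$.
This proves (b).

A guarded position seen by the window ending at $b-1$ or at $b$ is at least $b-W+g=a-h$, so it lies in $[a-h,a]$.
One seen by the window starting at $a$ or at $a+1$ is larger than $a$ and at most $a+W$, so it lies in $[b+g+1,b+g+h]$.
This gives (c) and (d).
\end{proof}

\subsubsection{Samples lost and gained}

Let $S_0$ and $S_1$ be the sets of positions selected by $f_0$ and $f_1$.
Fix positions $a<b$ at the distance of a close pair, and put $\eta=h/W\in[0.1,0.3]$.
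Below, $W$ tends to infinity and the terms $o(1)$ are uniform in $\eta$.
At most one of $h$ consecutive positions is guarded, so
\begin{align*}
\Pr[A]=\Pr[B]&=h\,\frac5W\Bigl(1-\frac5W\Bigr)^g=\alpha+o(1), & \alpha&=5\eta\,e^{-10/3},\\
\Pr[I\text{ clear}]=\Pr[J\text{ clear}]&=\Bigl(1-\frac5W\Bigr)^u=\beta+o(1), & \beta&=e^{-5/3+5\eta/2}.
\end{align*}

For $v\in\{a,b\}$, say that the pair \emph{adds} $v$ if $v\notin S_0$ and $f_1$ selects $v$ in a special window whose small positions are $a$ and $b$.
Every position of $S_1\setminus S_0$ is added by some pair.

\begin{lemma}\label{lem:add}
For each $v\in\{a,b\}$, the probability that the pair adds $v$ is at most
\[
\frac{\mu^2}{2W^2}\Bigl(\alpha\beta+\frac{2\mu}3\Bigl(\frac23+\eta\Bigr)+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
Suppose that the pair adds $b$.
In the special window concerned, $f_0$ selects the smaller label, so $y_a<y_b<\mu$.
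The window starting at $a+1$ contains $b$, but $f_0$ does not select $b$ there.
There are two possible reasons.

The first is that this window sees a guarded position.
Then $B$ holds and $J$ is clear, by Lemma~\ref{lem:geometry}(c) and (a).
The special window must then have selected $b$ by rule~1, so $I$ is clear.
The three events $y_a<y_b<\mu$, $B$, and ``$I$ is clear'' involve disjoint sets of labels.
Together they have probability $(\mu^2/2W^2)(\alpha\beta+o(1))$.

The second is that this window contains a position $c$ with $y_c<y_b$.
No small position lies between $a$ and $b$, so $c$ is one of the $g+h$ positions of $[b+1,a+W]$.
For each $c$, the probability that $y_b$ is the largest of $y_a,y_b,y_c$ and is less than $\mu$ equals $(\mu/W)^3/3$.
Adding the two cases gives the bound for $b$.

If the pair adds $a$, then $y_b<y_a<\mu$, and $f_0$ does not select $a$ in the window ending at $b-1$.
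If that window sees a guarded position, this position is not $a$.
Then $A$ holds and $I$ is clear, so $a$ was selected by rule~2 and $J$ is clear.
Otherwise there is a label smaller than $y_a$ at one of the $g+h$ positions of $[b-W,a-1]$.
The probabilities are the same as before.
\end{proof}

Say that the pair \emph{saves} $b$ if $y_b<y_a<\mu$, no other position of $[b-W+1,b+W-1]$ is small, $B$ holds, and $I$ is not clear.
Say that it \emph{saves} $a$ if $y_a<y_b<\mu$, no other position of $[a-W+1,a+W-1]$ is small, $A$ holds, and $J$ is not clear.
A position can be saved by at most one pair.

\begin{lemma}\label{lem:save}
A saved position belongs to $S_0\setminus S_1$.
For each $v\in\{a,b\}$, the probability that the pair saves $v$ is at least
\[
\frac{\mu^2}{2W^2}\bigl((1-2.4\mu)\,\alpha(1-\beta)-o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Suppose that the pair saves $b$.
By Lemma~\ref{lem:geometry}(d), the window ending at $b$ sees no guarded position.
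Its smallest label is $y_b$, so $b\in S_0$.
Now take any window containing $b$.
If it sees a guarded position, $f_1$ selects that position, which is not $b$.
If it sees none, it contains $a$ by Lemma~\ref{lem:geometry}(b), and so it is special.
As $I$ is not clear and $J$ is clear, both rules select $a$.
Hence $b\notin S_1$.

Suppose that the pair saves $a$.
The window starting at $a$ sees no guarded position, so $a\in S_0$.
A window containing $a$ either sees a guarded position, which is not $a$ by Lemma~\ref{lem:geometry}(a), or contains $b$ and is special.
As $I$ is clear and $J$ is not, both rules select $b$.
Hence $a\notin S_1$.

We compute the probability for $b$; the computation for $a$ is identical.
The condition on $y_a,y_b$ has probability $\mu^2/2W^2$.
Independently, no other position of $[b-W+1,b+W-1]$ is small with probability $e^{-2\mu}+o(1)$.
Given this, those other positions are marked independently with probability $(5-\mu)/(W-\mu)$.
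They include $I$ and the positions that determine $B$, and these two sets are disjoint.
With $\theta=1-\mu/5$, the conditional probability of $B$ is, up to $o(1)$,
\[
5\theta\eta\,e^{-10\theta/3}\ge\theta\alpha .
\]
The conditional probability that $I$ is not clear is, up to $o(1)$, $1-\beta^\theta\ge\theta(1-\beta)$, by concavity in $\theta$.
Finally, $e^{-2\mu}\theta^2\ge1-2.4\mu$.
\end{proof}

\begin{lemma}\label{lem:labels}
For all sufficiently large $W$ divisible by $30$, the density of $f_1$ is at most $(2-1.1\cdot10^{-7})/W$.
\end{lemma}

\begin{proof}
We have $d_{f_0}-d_{f_1}=\Pr[0\in S_0\setminus S_1]-\Pr[0\in S_1\setminus S_0]$.
For each value of $h$, position $0$ can be either member of a pair.
The events that $0$ is saved by these various pairs are disjoint, and we apply the union bound to the events that it is added.
Summing Lemmas~\ref{lem:add} and~\ref{lem:save} over $h$ gives a Riemann sum, and hence
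\[
d_{f_0}-d_{f_1}\ge\frac{\mu^2}{W}\left(\int_{0.1}^{0.3}\Bigl[\alpha-2\alpha\beta-2.4\mu\alpha-\frac{2\mu}3\Bigl(\frac23+\eta\Bigr)\Bigr]d\eta-o(1)\right).
\]
The integrals are elementary:
\begin{align*}
\int_{0.1}^{0.3}\alpha\,d\eta&=\tfrac15e^{-10/3}\in(0.007134,\,0.007135),\\
\int_{0.1}^{0.3}2\alpha\beta\,d\eta&=\tfrac25e^{-5}\bigl(3e^{1/4}-e^{3/4}\bigr)<0.004677,\\
\int_{0.1}^{0.3}\tfrac23\bigl(\tfrac23+\eta\bigr)\,d\eta&=\tfrac{26}{225}<0.1156 .
\end{align*}
With $\mu=0.01$, the whole integral exceeds $0.007134-0.004677-0.000172-0.001156=0.001129$.
Thus $d_{f_0}-d_{f_1}\ge1.1\cdot10^{-7}/W$ for large $W$, and Lemma~\ref{lem:reference} completes the proof.
\end{proof}

\subsubsection{From labels to letters}\label{sec:transfer}

The last step is the usual one for random minimizers~\cite{miniception}: $k$-mers of logarithmic length rarely repeat within a window, so their hash values behave like independent labels.

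\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $k=\lceil5\log_2w\rceil$, and let $W$ be the largest multiple of $30$ with $W\le w-k+1$.
Choose a table $T:\Sigma^k\to[0,W)$ with independent uniform entries, and give position $i$ the label $T(x_i\cdots x_{i+k-1})$.
A window of $w$ letters determines the labels of its first $W$ positions.
Applying $f_1$ to these, with ties between smallest labels broken to the left, defines a local scheme $f_T:\Sigma^w\to[0,w-1]$.

Whether position $0$ is selected depends only on the labels in $[-W+1,W-1]$.
Two $k$-mers at distinct positions are equal with probability $\sigma^{-k}$, even if they overlap, because equality prescribes each letter of the later one from an earlier letter.
So the $2W-1$ relevant $k$-mers are distinct except with probability at most $2W^2\sigma^{-k}\le2w^{-3}$.
When they are distinct, their labels are independent and uniform over the choice of $T$.
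By Lemma~\ref{lem:labels},
\[
\E_T[d_{f_T}]\le\frac{2-1.1\cdot10^{-7}}{W}+\frac2{w^3}.
\]
Since $W=w-O(\ln w)$, the right side is less than $(2-10^{-7})/w$ for all large $w$, whatever the value of $\sigma$.
Some table $T$ does at least as well as the average.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Exactly optimal forward schemes.}
For selection schemes, the conjecture of Kille \emph{et al.}~\cite{kille} asks for exactly two changes on every aperiodic cyclic word of length $w+1$, and the fewest possible on the periodic ones.
We neither prove nor disprove it.
The key scheme has two changes on all but an exponentially small fraction of the words, and Lemma~\ref{lem:product} describes the exceptions, apart from the binary words in $\mathcal E$.
An exact solution along these lines would have to break ties among three or more copies of the best key without affecting the words in which that key is only second best.

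\paragraph{The constant for local schemes.}
Theorem~\ref{thm:local} and the lower bound of~\cite{winnowing} place the optimal local density between $(1.5-o(1))/w$ and $(2-10^{-7})/w$.
We do not determine the true constant.
Our parameters were chosen to keep the proof short, and the scheme is not meant for practical use.
It acts only on pairs of very small labels, and it would be interesting to know how much is gained by guessing in the same way for all pairs.
Lemma~\ref{lem:labels} also shows that minimizers are not optimal even on ideal hash values, so no argument in that model can raise the lower bound to $2/(w+1)$.

\end{document}
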